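\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Homomorphisms between pure mapping class groups via homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Pool proved that if $S$ has genus $g\geq 4$ and $S'$ has genus $g'\leq 6\cdot 2^{g-4}$, then every nontrivial homomorphism $\PMap(S)\to\PMap(S')$ is induced by a multi-embedding. We give a short proof, based on linear algebra and the Lefschetz fixed point formula. It applies in the slightly larger range $g'\leq 2^{g-1}-2$.
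\end{abstract}

\maketitle

\section{Introduction}

For an orientable surface $S$ of finite type, let $\Map(S)$ be its mapping class group, with the boundary fixed pointwise, and let $\PMap(S)$ be the subgroup fixing each puncture. One obtains homomorphisms between these groups by placing copies of one surface inside another. A \emph{multi-embedding} is a finite family of embeddings $\iota_j:S\to S'$ with pairwise disjoint images. If $\phi$ is a compactly supported orientation-preserving homeomorphism of $S$ that fixes $\partial S$ pointwise, let $\widehat\phi$ be equal to $\iota_j\phi\iota_j^{-1}$ on each $\iota_j(S)$ and to the identity on the rest of $S'$. A homomorphism $\varphi:\PMap(S)\to\PMap(S')$ is \emph{induced by} the multi-embedding if $\varphi([\phi])=[\widehat\phi]$ for all such $\phi$.

Aramayona and Souto \cite[Question 5]{AS2} asked whether homomorphisms between mapping class groups come from homomorphisms between the groups $\Diff_c^+$ of orientation-preserving diffeomorphisms with compact support in the interior. De Pool \cite{DP} proved the following two theorems for $g\geq4$ and $g'\leq 6\cdot2^{g-4}$.

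\begin{theorem}\label{thm:lift}
Let $S$ and $S'$ be orientable finite-type surfaces of genus $g\geq3$ and $g'\leq 2^{g-1}-2$. Every homomorphism $\PMap(S)\to\PMap(S')$ lifts to a homomorphism $\Diff_c^+(S)\to\Diff_c^+(S')$.
\end{theorem}

This is a consequence of the classification, which is the main theorem.

\begin{theorem}\label{thm:main}
Let $S$ and $S'$ be orientable finite-type surfaces of genus $g\geq3$ and $g'\leq 2^{g-1}-2$. Every nontrivial homomorphism $\PMap(S)\to\PMap(S')$ is induced by a multi-embedding.
\end{theorem}

Both surfaces may have any number of punctures and boundary components. Since $6\cdot2^{g-4}\leq2^{g-1}-2$ for $g\geq4$, these statements contain those of \cite{DP}. The classification was obtained earlier by Aramayona and Souto \cite{AS} for $g\geq 6$ and $g'\leq 2g-1$, with $S'$ not closed in the case of equality.

Call a homomorphism \emph{multitwist-preserving} if it sends non-separating Dehn twists to nontrivial multitwists. As in \cite{DP}, we deduce Theorem \ref{thm:main} from the next result of that paper, which we also prove again.

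\begin{theorem}\label{thm:multi}
Let $S$ and $S'$ be orientable finite-type surfaces, with $S$ of genus $g\geq3$. Every multitwist-preserving homomorphism $\PMap(S)\to\PMap(S')$ is induced by a multi-embedding.
\end{theorem}

In \cite{DP}, the reduction to Theorem \ref{thm:multi} is a geometric induction on the genus. It uses the minimal index of a subgroup of the mapping class group \cite{BGP}, bounds on finite group actions, Birman--Hilden theory, and several results of \cite{AS}. Theorem \ref{thm:multi} in turn rests on the classification of braided multitwists \cite{DP2} and on \cite[Section 10]{AS}. We use none of these. Our inputs are textbook facts from \cite{FM} and the Lefschetz formula, and there are two main simplifications.

First, we work in the homology of $S'$. By a theorem of Bridson \cite{Bri}, whose short proof we include, the image of a Dehn twist is a root of a multitwist. If it had an eigenvalue other than $1$, its generalized eigenspaces would keep splitting under further disjoint twists, and this would force $2g'\geq2^g-3$. So it is unipotent, and a unipotent root of a multitwist is a multitwist. Images of finite order need no separate treatment.

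Second, the case analysis of \cite{DP2} is replaced by one trace computation. The product of two braided multitwists is periodic on each subsurface that they fill, and the Lefschetz formula forces that subsurface to be a one-holed torus.

Several ideas come from earlier work. The doubling of dimension is a linear counterpart of the doubling of genus in \cite{DP}. Inducting on the genus through eigenspaces of Dehn twists is the method of Franks--Handel \cite{FH} and Korkmaz \cite{Kor}. For arbitrary representations, unipotence of twists is known in dimensions up to $4g-3$ by Kaufmann--Salter--Zhang--Zhong \cite{KSZZ}, and up to $g(g-1)$, for one boundary component, by Brevidelli \cite{Bre}. We reach an exponential range because our representations satisfy the extra identity \eqref{eq:adm}, whose case $k=1$ is the subject of \cite{Bre}. The passage from chains to embeddings follows \cite{AS} in outline.

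\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects standard material. Theorems \ref{thm:multi}, \ref{thm:main} and \ref{thm:lift} are proved in Sections \ref{sec:multi}, \ref{sec:class} and \ref{sec:lift}, respectively.

\section{Preliminaries}\label{sec:prelim}

Facts stated in this section without proof can be found in \cite{FM}. Surfaces are connected, oriented and of finite type. A \emph{curve} is the isotopy class of a simple closed curve bounding neither a disk nor a once-punctured disk; it may be parallel to the boundary. Curves $a,b$ are \emph{disjoint} if $i(a,b)=0$, which allows $a=b$, and \emph{dual} if $i(a,b)=1$. The right Dehn twist about $a$ is $d_a$. Twists about disjoint curves commute, twists about dual curves satisfy the braid relation, and all non-separating twists are conjugate. If $X$ is compact and $a$ is non-separating, $X_a$ denotes the complement of an open annulus around $a$.

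\subsection{Basic properties}
A \emph{chain} is a sequence of curves in which consecutive curves are dual and all other pairs are disjoint. The regular neighborhoods of two chains of equal length are related by an orientation-preserving diffeomorphism that matches the curves in order.

Let $c_1,\dots,c_{2h}$ be a chain, with $h\geq2$. Its regular neighborhood has genus $h$ and one boundary component. Let $c_0,c_0'$ be the boundary curves of a regular neighborhood of $c_1\cup c_2\cup c_3$. Both are dual to $c_4$, and
\begin{equation}\label{eq:chain}
(d_{c_1}d_{c_2}d_{c_3})^4=d_{c_0}d_{c_0'}.
\end{equation}
The hyperelliptic involution of the neighborhood of the whole chain preserves each of $c_1,\dots,c_{2h}$ and exchanges $c_0$ with $c_0'$.

Let $X$ be compact, of genus $h\geq2$, with $n$ boundary components. A \emph{standard system} in $X$ consists of a chain $c_1,\dots,c_{2h}$ and, if $n\geq2$, disjoint curves $e_2,\dots,e_n$, each meeting the chain in a single point, which lies on $c_{2h}$. If $n\geq1$, we require $X$ to be a regular neighborhood of the union of these curves.

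\begin{theorem}[Humphries; see {\cite[Section 4.4]{FM}}]\label{thm:hum}
The twists about $c_0$ and the curves of a standard system generate $\Map(X)$.
\end{theorem}

\begin{corollary}\label{cor:gen}
Let $X$ be as above.
\begin{enumerate}
\item If $a,b$ are dual, then $\Map(X)$ is generated by $d_b$ and the non-separating twists about curves disjoint from $a$.
\item Suppose $n\geq2$, and let $X^-$ be a regular neighborhood of a standard system with $c_1$ omitted. Then $X^-$ has genus $h$ and $n-1$ boundary components, and $\Map(X)$ is generated by $d_{c_1}$ and the image of $\Map(X^-)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), choose the system with $c_1=a$ and $c_2=b$.

In (2), the chain $c_2,\dots,c_{2h},e_2$ shows that $X^-$ has genus $h$, and the Euler characteristic gives the number of boundary components. If we omit $e_n$ instead of $c_1$, the statement on generation is immediate from Theorem \ref{thm:hum}. In both cases, the omitted curve meets the smaller surface in a non-separating arc with both ends on one boundary component, and $X$ is recovered by joining these ends with a band. Such an arc is unique up to homeomorphism, so a homeomorphism of $X$ carries one situation to the other.
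\end{proof}

Any boundary curve $e$ of $X$ lies on a four-holed sphere in $X$ with connected complement whose other three boundary curves $b_1,b_2,b_3$ are interior to $X$. The lantern relation there reads
\begin{equation}\label{eq:lantern}
d_e\,d_{b_1}d_{b_2}d_{b_3}=d_{x_1}d_{x_2}d_{x_3},
\end{equation}
where the six curves $b_i,x_i$ are non-separating and disjoint from $b_1$. In particular, $d_e$ lies in the commutator subgroup. Applying this to $X_a$ shows that $\Map(X)$ is perfect when $h\geq3$.

\subsection{Multitwists}
A \emph{multitwist} is a product $s=\prod_\gamma d_\gamma^{n_\gamma}$ over distinct, pairwise disjoint curves, with all $n_\gamma\neq0$. The curves $\gamma$, called its \emph{components}, and their exponents are determined by $s$. Two multitwists commute if and only if their components are disjoint. On homology,
\[
(s-1)x=\sum_\gamma n_\gamma\langle\gamma,x\rangle\,\gamma .
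\]
Hence commuting multitwists $s,t$, possibly equal, satisfy
\begin{equation}\label{eq:square}
(s-1)(t-1)=0\quad\text{on } H_1 .
\end{equation}

\subsection{More tools}
We write $L(\phi)$ for the Lefschetz number. A nontrivial orientation-preserving homeomorphism of finite order of a compact surface has finitely many fixed points, all interior and of index $1$. So for such a map
\begin{equation}\label{eq:lef}
L(\phi)=\#\operatorname{Fix}(\phi)\geq0 .
\end{equation}
On a surface of negative Euler characteristic without boundary, every mapping class of finite order has a representative of finite order.

We also use the Nielsen--Thurston classification. Let $\Sigma$ be compact with $\chi(\Sigma)<0$. After an isotopy that may move the boundary, an orientation-preserving homeomorphism of $\Sigma$ preserves a union of disjoint annuli whose complementary pieces have negative Euler characteristic, and has a power which is the identity or pseudo-Anosov on each piece. A mapping class is a root of a multitwist, possibly the trivial one, exactly when there are no pseudo-Anosov pieces.

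\begin{proposition}[Bridson \cite{Bri}]\label{prop:bridson}
Let $S$ be compact of genus at least $3$, let $\chi(S')<0$, and let $\varphi:\Map(S)\to\PMap(S')$ be a homomorphism. For every non-separating curve $a$, the element $f=\varphi(d_a)$ is a root of a multitwist.
\end{proposition}

\begin{proof}
We recall the known argument with stretch factors. Suppose a power of $f$ has pseudo-Anosov pieces. The centralizer $Z$ of $f$ permutes their attracting measured laminations up to scale. The product of the scale factors is a homomorphism $Z\to\mathbb R_{>0}$ that does not kill $f$. But $\Map(S_a)$ maps into $Z$, so $f\in[Z,Z]$ by \eqref{eq:lantern}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:position}
Let $\mathcal G$ be a finite family of essential simple closed curves in general position, any two of which meet at most once. Every multicurve has a representative in minimal position with all members of $\mathcal G$.
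\end{lemma}

\begin{proof}
Take a representative in general position with the fewest crossings with $\mathcal G$. If it forms a bigon with a member of $\mathcal G$, choose an innermost such bigon. No two members meet twice, so every arc of $\mathcal G$ in the bigon runs from one side to the other. Pushing across the bigon then removes two crossings, a contradiction.
\end{proof}

\subsection{Homomorphisms induced by multi-embeddings}\label{sec:reduce}
All embeddings that we construct are smooth and have image in the interior of $S'$. If $X$ is compact, a multi-embedding $\{\iota_j:X\to S'\}$ always induces a homomorphism $\widehat\iota:\Map(X)\to\PMap(S')$, and
\[
\widehat\iota(d_c)=\prod_j d_{\iota_j(c)}^{\,\epsilon_j},
\]
where $\epsilon_j=1$ if $\iota_j$ preserves orientation and $\epsilon_j=-1$ otherwise.

It suffices to prove Theorems \ref{thm:main} and \ref{thm:multi} for compact $S$. Indeed, let $S_0\subset S$ be the complement of open neighborhoods of the punctures. The map $\Map(S_0)\to\PMap(S)$ is onto, and composing $\varphi$ with it preserves the hypotheses. Suppose the composition is induced by embeddings of $S_0$. Extend them to $S$ by sending the punctured disks into thin disjoint collars. Any compactly supported $\phi$ is isotopic, through compactly supported homeomorphisms, to one supported in $S_0$. The embeddings transport this isotopy to $S'$, so $[\widehat\phi]=\varphi([\phi])$.

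If $\chi(S')\geq0$, then $\PMap(S')$ is trivial, $\mathbb Z$ or $\mathrm{SL}_2(\mathbb Z)$. These groups have free commutator subgroups, hence no nontrivial perfect subgroups, so $\varphi$ is trivial. In Sections \ref{sec:multi} and \ref{sec:class} we therefore assume that $S$ is compact and $\chi(S')<0$.

\section{Multitwist-preserving homomorphisms}\label{sec:multi}

In this section we prove Theorem \ref{thm:multi}.

\subsection{Braided multitwists}
The next lemma is the part of the main theorem of \cite{DP2} that we need.

\begin{lemma}\label{lem:braid}
Let $s,t\in\PMap(S')$ be multitwists with $sts=tst$, and let $A,B$ be their sets of components. Assume that some curve is disjoint from all of $A\cup B$. If $\alpha\in A$ intersects $\beta\in B$, then $i(\alpha,\beta)=1$, no other curve of $A\cup B$ intersects $\alpha$ or $\beta$, and the exponents of $\alpha$ and $\beta$ are both $1$ or both $-1$.
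\end{lemma}

\begin{proof}
Realize $A\cup B$ by geodesics, and let $K$ be the connected component of the union that contains $\alpha\cup\beta$. Let $F$ be a regular neighborhood of $K$ together with those complementary components that are disks. Say $F$ has genus $h$ and $n$ boundary components. The assumption gives $n\geq1$, and $2h+n\geq3$ because $F$ is neither a disk nor an annulus.

Regard the interior of $F$ as a surface with $n$ punctures. Restriction to it is a homomorphism on $\langle s,t\rangle$, by \cite[Proposition 3.20]{FM}. It sends $s,t$ to braided multitwists $s_F,t_F$ whose components are the curves of $K$. Put $u=s_Ft_F$. Then $us_Fu^{-1}=t_F\neq s_F$, so $u\neq1$. Moreover $u^3$ commutes with $s_F$ and $t_F$, so it permutes the curves of $K$. These curves fill, so $u$ has finite order by the Alexander method \cite[Proposition 2.8]{FM}. A finite order representative of $u$ extends to the closed surface $\overline F$ of genus $h$ and fixes the $n$ punctures. By \eqref{eq:lef},
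\[
n\leq 2-\tr\bigl(u\mid H_1(\overline F;\mathbb Q)\bigr).
\]

On $H_1(\overline F;\mathbb Q)$ write $s_F=1+P$ and $t_F=1+Q$. Then $P^2=Q^2=0$ by \eqref{eq:square}, and the braid relation becomes
\[
P+PQP=Q+QPQ .
\]
Multiplying on the left by $P$ gives $PQ+(PQ)^2=0$, so $-PQ$ is idempotent. Also $\rank P\leq h$, since $P^2=0$. Therefore
\[
\tr u=2h+\tr(PQ)=2h-\rank(PQ)\geq h .
\]
Thus $h+n\leq2$, which together with $n\geq1$ and $2h+n\geq3$ forces $h=n=1$.

So $F$ is a one-holed torus and $K=\alpha\cup\beta$. If $p,q$ are the two exponents, then
\[
0\neq pq\,i(\alpha,\beta)^2=-\tr(PQ)=\rank(PQ)\leq1 .
\]
Hence $i(\alpha,\beta)=1$ and $p=q=\pm1$.
\end{proof}

\subsection{From chains to embeddings}
Let $\varphi:\Map(S)\to\PMap(S')$ be multitwist-preserving, with $g\geq3$. For non-separating $a$ put $t_a=\varphi(d_a)$ and write
\[
t_a=m\prod_{\gamma\in C(a)}d_\gamma^{n_\gamma},
\]
where $m$ collects the components of $t_a$ that are fixed by the whole image of $\varphi$, and $C(a)$ is the set of remaining components. The image centralizes $m$ and conjugates the $t_a$ to one another, so $m$ does not depend on $a$.

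\begin{lemma}\label{lem:pattern}
Let $a,b$ be non-separating curves on $S$.
\begin{enumerate}
\item If $a,b$ are disjoint, then every curve of $C(a)$ is disjoint from every curve of $C(b)$.
\item If $a,b$ are dual, then every curve of $C(a)$ intersects exactly one curve of $C(b)$. These two curves are dual and have the same exponent, which is $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $t_a$ and $t_b$ commute. For (2), a curve $\gamma\in C(a)$ is fixed by $t_c$ for every non-separating $c$ disjoint from $a$. By Corollary \ref{cor:gen}(1) it is not fixed by $t_b$, so it intersects a curve of $C(b)$. Now apply Lemma \ref{lem:braid} to $t_a,t_b$. The curve required there is any component of $t_c$, where $c$ is non-separating and disjoint from $a$ and $b$.
\end{proof}

\begin{lemma}\label{lem:chain}
We have $m=1$. If $X\subset S$ is a regular neighborhood of a chain $c_1,\dots,c_{2g}$, then the restriction of $\varphi$ to $\Map(X)$ is induced by a multi-embedding.
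\end{lemma}

\begin{proof}
By Lemma \ref{lem:pattern} we can write $C(c_i)=\{\gamma_{i,1},\dots,\gamma_{i,r}\}$ so that $\gamma_{i,j}$ is dual to $\gamma_{i+1,j}$, all other pairs are disjoint, and $\gamma_{i,j}$ has an exponent $\epsilon_j=\pm1$ independent of $i$. No two of these curves have the same pattern of intersections, so they are distinct, and their geodesic representatives form $r$ disjoint chains.

Let $\iota_j$ map $X$ onto a thin neighborhood of the $j$th chain, with $\iota_j(c_i)=\gamma_{i,j}$. Choose it to preserve orientation if and only if $\epsilon_j=1$. The components of $m$ miss these neighborhoods, and
\[
t_{c_i}=m\,\widehat\iota(d_{c_i})\qquad(1\leq i\leq 2g).
\]

The curves $c_0,c_0'$ are dual to $c_4$. So $C(c_0)=\{\delta_j\}$ and $C(c_0')=\{\delta_j'\}$, where $\delta_j$ and $\delta_j'$ have exponent $\epsilon_j$ and intersect $\gamma_{4,k}$ only for $k=j$. Applying $\varphi$ to \eqref{eq:chain} gives an equality of multitwists
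\[
m^2\prod_j\bigl(d_{\delta_j}d_{\delta_j'}\bigr)^{\epsilon_j}
=m^{12}\prod_j\bigl(d_{\iota_j(c_0)}d_{\iota_j(c_0')}\bigr)^{\epsilon_j}.
\]
Comparing the components that miss every $\gamma_{4,j}$ gives $m=1$. In particular $r\geq1$. Comparing those that intersect $\gamma_{4,j}$ gives $\{\delta_j,\delta_j'\}=\{\iota_j(c_0),\iota_j(c_0')\}$. After precomposing $\iota_j$ with the hyperelliptic involution where necessary, we have $\iota_j(c_0)=\delta_j$ for all $j$. Now $\varphi$ and $\widehat\iota$ agree on $d_{c_0},\dots,d_{c_{2g}}$, which generate $\Map(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $n$ be the number of boundary components of $S$. The case $n=1$ is Lemma \ref{lem:chain}.

Suppose $n=0$. Write $S$ as the union of a disk and the surface $X$ of Lemma \ref{lem:chain}, and let $\iota_1,\dots,\iota_r$ be the embeddings found there. Choose non-separating curves $c,c'\subset X$ that bound a pair of pants $Y$ together with $\partial X$, and a curve $b\subset X$ dual to both. Since $c$ and $c'$ are isotopic in $S$, we have $\widehat\iota(d_c)=\widehat\iota(d_{c'})$. Comparing the components that intersect $\iota_1(b)$, we see that $\iota_1(c)$ and $\iota_1(c')$ are isotopic. So they bound an annulus, which contains the image of one of the two pieces into which $c\cup c'$ cuts $X$. That piece must be $Y$, because the other has positive genus. Hence $\iota_1(\partial X)$ bounds a disk outside $\iota_1(X)$. It follows that $r=1$ and that $\iota_1$ extends to a diffeomorphism $S\to S'$. This diffeomorphism induces $\varphi$, since $\Map(X)\to\Map(S)$ is onto.

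Suppose $n\geq2$, and argue by induction on $n$. Fix a standard system, let
\[
\Gamma=c_2\cup\dots\cup c_{2g}\cup e_2\cup\dots\cup e_n,
\]
and let $S^-$ be a regular neighborhood of $\Gamma$. By Corollary \ref{cor:gen}(2) and induction, the restriction of $\varphi$ to $\Map(S^-)$ is induced by a multi-embedding $\{\iota_j\}$, with signs $\epsilon_j$. Thus $C(c)=\{\iota_j(c)\}_j$ for each curve $c$ of $\Gamma$.

Use Lemma \ref{lem:position} to put $C(c_1)$ in minimal position with all these curves. By Lemma \ref{lem:pattern}, $C(c_1)=\{\delta_j\}$, where $\delta_j$ has exponent $\epsilon_j$ and meets $\bigcup_k\iota_k(\Gamma)$ in a single point, which lies on $\iota_j(c_2)$. The curve $c_2$ meets the rest of $\Gamma$ only once, so we can slide this point to $\iota_j(c_1\cap c_2)$.

The graphs $\iota_j(\Gamma)\cup\delta_j$ are pairwise disjoint. A thin neighborhood of the $j$th one is obtained from a neighborhood of $\iota_j(\Gamma)$ by attaching a band along $\delta_j$. Likewise $S$ is obtained from a neighborhood of $\Gamma$ by attaching a band along $c_1$. The bands are attached at corresponding places, and both results are orientable. So the restriction of $\iota_j$ to a thin neighborhood of $\Gamma$ extends to an embedding of $S$ taking $c_1$ to $\delta_j$, and these embeddings have disjoint images. The homomorphism they induce agrees with $\varphi$ on $\Map(S^-)$ and, as $m=1$, on $d_{c_1}$. By Corollary \ref{cor:gen}(2), it equals $\varphi$.
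\end{proof}

\section{Classification of homomorphisms}\label{sec:class}

In this section we prove Theorem \ref{thm:main} by showing that, in the stated range, every nontrivial homomorphism is multitwist-preserving.

\subsection{Counting eigenvalues}
Let $X$ be a compact surface of genus $h\geq2$. Call a finite-dimensional complex representation $V$ of $\Map(X)$ \emph{admissible} if there is an integer $k\geq1$ such that
\begin{equation}\label{eq:adm}
(d_a^k-1)(d_b^k-1)=0\quad\text{on }V
\end{equation}
for all disjoint non-separating curves $a,b$, including $a=b$. Subquotients of admissible representations are admissible.

For non-separating $a$, let $V_\lambda(a)$ be the generalized eigenspace of $d_a$ with eigenvalue $\lambda$. The image of $\Map(X_a)$ commutes with $d_a$. So if $V$ is admissible and $h\geq3$, then $V_\lambda(a)$ is an admissible representation of $\Map(X_a)$, and $X_a$ has genus $h-1$.

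\begin{lemma}\label{lem:split}
Let $V\neq0$ be admissible, and let $e$ be a boundary curve of $X$ such that $1$ is not an eigenvalue of $d_e$. Then each non-separating twist has at least two distinct eigenvalues on $V$.
\end{lemma}

\begin{proof}
Otherwise all non-separating twists have the same single eigenvalue $\mu$. Consider the lantern relation \eqref{eq:lantern} and put $N=d_{b_1}^k-1$. Let $W=NV$ if $N\neq0$, and $W=V$ if $N=0$. The seven twists commute with $N$, so they preserve $W$.

Each of the six non-separating twists satisfies $d_c^k=1$ on $W$. This follows from \eqref{eq:adm} if $N\neq0$, and from conjugacy if $N=0$. Hence each of them is diagonalizable on $W$, and so acts there as the scalar $\mu$. Now \eqref{eq:lantern} gives $d_e=1$ on $W\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:double}
If $V$ is admissible and the twist about some boundary curve $e$ is not unipotent, then $\dim V\geq2^h$.
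\end{lemma}

\begin{proof}
Passing to a composition factor, we may assume that $V$ is irreducible. The central element $d_e$ then acts as a scalar other than $1$. By Lemma \ref{lem:split}, a non-separating twist $d_a$ has two nonzero generalized eigenspaces. If $h\geq3$, each has dimension at least $2^{h-1}$, by induction applied to $X_a$ and $e$, and we are done.

The base case $h=2$ also follows from \cite[Theorem 1]{Kor}; here is a direct argument of the same kind. Suppose $\dim V\leq3$. Twists about dual curves cannot have the same eigenspace for any eigenvalue, since by Corollary \ref{cor:gen}(1) it would be a proper nonzero invariant subspace.

Choose dual curves $a,b$, and dual curves $a',b'$ disjoint from both. As $\dim V\leq 3$ and there are at least two eigenvalues, some eigenvalue $\nu$ of $d_a$ is simple. The $\nu$-eigenlines $\ell_a,\ell_b$ of $d_a,d_b$ are distinct. The twists $d_{a'},d_{b'}$ preserve $\ell_a$, and by the braid relation they act on it by the same scalar $\mu$. The element $d_ad_b$ commutes with them and carries $\ell_a$ to $\ell_b$, so they act as $\mu$ on the plane $\ell_a+\ell_b$. Neither twist is scalar on $V$, so this plane is the $\mu$-eigenspace of both. This is a contradiction.
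\end{proof}

\begin{proposition}\label{prop:unip}
If $V$ is admissible and the non-separating twists are not unipotent, then $\dim V\geq2^h-3$.
\end{proposition}

\begin{proof}
The case $h=2$ is trivial. Let $h\geq3$, let $a$ be non-separating in $X$, and let $b$ be non-separating in $X_a$. Take an eigenvalue $\lambda\neq1$ of $d_a$.

The two new boundary twists of $X_a$ act on $V_\lambda(a)$ as $d_a$ does. So Lemma \ref{lem:double} gives $\dim V_\lambda(a)\geq2^{h-1}$, and Lemma \ref{lem:split} gives $\nu\neq\lambda$ with $V_\lambda(a)\cap V_\nu(b)\neq0$. Some element of $\Map(X)$ exchanges $a$ and $b$, so $V_\nu(a)\cap V_\lambda(b)\neq0$ as well. Thus $d_b$ is not unipotent on $V_\nu(a)$, and $\dim V_\nu(a)\geq2^{h-1}-3$ by induction. Adding the two dimensions finishes the proof.
\end{proof}

\subsection{Dehn twists to multitwists}
Let $\overline{S'}$ be the closed surface of genus $g'$ obtained from $S'$ by filling in the punctures and capping the boundary with disks. The next lemma is classical in substance. It is a topological form of the criterion for stable reduction in \cite{DM}, and the computation is of the type used by A'Campo \cite{AC}.

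\begin{lemma}\label{lem:root}
If $f\in\PMap(S')$ is a root of a multitwist and acts unipotently on $H_1(\overline{S'};\mathbb C)$, then $f$ is a multitwist.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact surface obtained from $S'$ by replacing punctures with boundary circles. Let $\phi:\Sigma\to\Sigma$ be a Nielsen--Thurston representative of $f$. It preserves a union $A$ of disjoint annuli and has finite order on the union $R$ of the complementary pieces $R_i$, and each $\chi(R_i)$ is negative.

The kernel of the surjection $H_1(\Sigma)\to H_1(\overline{S'})$ is spanned by boundary classes, which $\phi$ fixes. So $\phi$ is unipotent on all the homology of $\Sigma$, and
\[
L(\phi)=\chi(\Sigma)=\sum_i\chi(R_i).
\]
On the other hand, the Mayer--Vietoris sequence gives
\[
L(\phi)=L(\phi|_R)+L(\phi|_A)-L(\phi|_{\partial A}).
\]
Components that are not invariant contribute $0$. An invariant circle of $\partial A$ keeps its orientation and contributes $0$. An invariant annulus contributes $0$ or $2$. An invariant piece $R_i$ contributes $\chi(R_i)$ if $\phi$ is the identity on it, and a non-negative number otherwise, by \eqref{eq:lef}.

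Comparing the two formulas, we conclude that $\phi$ is the identity on every $R_i$. Hence $f$ is a product of powers of twists about the cores of the annuli and the boundary curves of $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bridson} and conjugacy, there is $k\geq1$ such that $\varphi(d_a)^k$ is a multitwist for every non-separating $a$. For disjoint curves these multitwists commute. So by \eqref{eq:square}, the representation $V=H_1(\overline{S'};\mathbb C)$ of $\Map(S)$ is admissible. Since
\[
\dim V=2g'\leq2^g-4,
\]
Proposition \ref{prop:unip} shows that $\varphi(d_a)$ is unipotent on $V$. By Lemma \ref{lem:root}, it is a multitwist. It is nontrivial because the conjugates of $d_a$ generate $\Map(S)$. Theorem \ref{thm:multi} now applies.
\end{proof}

\section{Lifting to the diffeomorphism group}\label{sec:lift}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
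The trivial homomorphism lifts trivially. Any other homomorphism is induced by a multi-embedding, by Theorem \ref{thm:main}, and the embeddings we constructed are smooth. Hence $\phi\mapsto\widehat\phi$ is a homomorphism $\Diff_c^+(S)\to\Diff_c^+(S')$, and it is the required lift.
\end{proof}

\end{document}
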